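\documentclass[12pt]{amsart}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calG}{{\mathcal{G}}}
\newcommand{\calR}{{\mathcal{R}}}
\newcommand{\Lie}{{\mathcal{L}}}
\newcommand{\frg}{{\mathfrak{g}}}
\newcommand{\fra}{{\mathfrak{a}}}
\newcommand{\frn}{{\mathfrak{n}}}
\newcommand{\frs}{{\mathfrak{s}}}
\newcommand{\Vol}{{\mathrm{vol}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Graph}{Graph}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
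\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Existence of Dirac structures]{Removable singularities and the existence\\ of Dirac structures on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D18; 53D17, 57R30, 55N15}

\begin{abstract}
We ask which maximally isotropic subbundles of $TM \oplus T^*M$ over a closed manifold are homotopic to Dirac structures with a prescribed twist. We prove that all of them are, once $M$ is multiplied by a single circle. In even type the Dirac structure is the closure of the graph of a 2-form with removable singularities, obtained from a universal example on a split real Lie group. On $M$ itself the homotopy classes form a group, and Dirac structures exist throughout a subgroup whose index is a power of $2$. In dimension three they exist in every class. The last statement fails in the real-analytic category: infinitely many homotopy classes on $S^3$ contain a smooth Dirac structure but no analytic one.
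\end{abstract}

\maketitle

\section{Introduction}

A Dirac structure on a manifold $M$ is a maximally isotropic subbundle of $TM \oplus T^*M$ that satisfies an integrability condition \cite{Courant}. Closed 2-forms, Poisson bivectors, and foliations are all examples. The splitting theorem of Blohmann \cite{Blohmann}, generalized in \cite{BLM}, reduces the local theory to that of Poisson structures. He was led to it by the fact that the graph of a closed 2-form may continue smoothly through a pole, in which case the singularity is called \emph{removable}.

The corresponding global problem is whether an arbitrary maximally isotropic subbundle, called an \emph{almost Dirac structure}, can be deformed to an integrable one. For plane fields this is the subject of the theorems of Bott, Haefliger, and Thurston \cite{Bott,Haefliger,Thurston}. Graphs do not help, since the graph of a 2-form is homotopic to $TM$ and that of a bivector to $T^*M$. But a 2-form with removable singularities can lie in other homotopy classes.

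Consider a magnetic field with poles on the 3-sphere,
\begin{equation*}
 \omega = -B/f \,,\qquad d\omega = 0 \,,
\end{equation*}
where the function $f$ and the 2-form $B$ have no common zero. The singularities are removable, and the homotopy class of the Dirac structure is the degree of $(f,B): S^3 \to \bbR^4 \setminus \{0\}$. If $f$ is analytic, the equation $d\omega = 0$ forces this degree to vanish (Sec.~\ref{sec:Guiding}). So there are obstructions. We shall see, however, that this one disappears on $S^3 \times S^1$, and that it disappears on $S^3$ itself for smooth Dirac structures.

\subsection{Main results}

Let $M$ be a closed manifold and $H$ any closed 3-form on $M$. Theorem~\ref{thm:Existence} states that one extra circle removes all obstructions, in every dimension:
\begin{quote}
\emph{Every $S^1$-invariant almost Dirac structure on $M \times S^1$ is homotopic to an invariant $H$-twisted Dirac structure. In even type, the latter can be taken to be the closure of the graph of a 2-form with removable singularities.}
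\end{quote}
The theorem holds in the analytic category, too. There the circle cannot be omitted (Theorem~\ref{thm:Analytic}). The analogous statement for foliations is false, since Bott's obstruction for a plane field $F$ persists for $F \times TS^1$.

The remaining results concern smooth structures on $M$ itself. The homotopy classes of almost Dirac structures form a group $\calG(M)$ with unit $T^*M$. In Theorem~\ref{thm:Index} we show that $\calG(M)$ has a subgroup of index $2^k$ in which every class contains an $H$-twisted Dirac structure. In Theorem~\ref{thm:Low} we show that every class contains one if $\dim M \leq 3$, and that every class with the parity of $T^*M$ contains one if $\dim M \leq 5$. We do not know whether the circle can always be omitted in the smooth category.

The description of almost Dirac structures by orthogonal operators goes back to Courant \cite{Courant}. It was used in \cite{KSS} to express the integrability condition and in \cite{AM} to define topological invariants. The closest existence results known to us are the h-principle for regular Poisson structures on open manifolds \cite{FF} and the compactly supported Poisson structures and Dirac interpolations of \cite{CM}. The obstructions found in \cite{ARZ} concern the stronger requirement of being complementary to a given Dirac structure. The sources of our constructions are named where they are used.

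\subsection{Notation}
Throughout, $M$ is closed, connected, and of dimension $n$. The annihilator of a subspace $W$ is $W^\circ$, and $\rho$ is the projection to the tangent bundle. The stable orthogonal group is $O$, so that $KO^{-1}(M) = [M,O]$. We fix a smooth increasing function $\vartheta$ on $[0,\infty)$ that equals $0$ near $0$ and $2\pi$ on a neighborhood of $[1,\infty)$.

\section{Homotopy classes of almost Dirac structures}

\subsection{Dirac structures and orthogonal maps}

An almost Dirac structure $L$ is an \emph{$H$-twisted Dirac structure} if its sections are closed under
\begin{equation*}
 [X+\alpha, Y+\beta] = [X,Y] + \Lie_X \beta - i_Y d\alpha + i_Y i_X H \,.
\end{equation*}
Equivalently, the tensor $\langle [a,b],c \rangle$, which is a 3-form on $L$, vanishes. For $L = \Graph(\omega)$ the condition is $d\omega = -H$. The gauge transformation $e^b$ by a 2-form $b$ changes the twist to $H - db$ and preserves homotopy classes. Hence only the cohomology class of $H$ matters.

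Given a Riemannian metric, the almost Dirac structures are exactly the bundles
\begin{equation*}
 L_A = \{ (X - AX) + (X + AX)^\flat ~|~ X \in TM \} \,,\qquad A \in \Gamma\bigl(O(TM)\bigr) \,.
\end{equation*}
We have $L_1 = T^*M$, $L_{-1} = TM$, and $\rho(L_A) = \im(1-A)$. The homotopy classes form the group $\calG(M) := \pi_0 \Gamma(O(TM))$, which does not depend on the metric. We say that $L$ has \emph{even type} if $\rho(L)$ has even codimension, that is, if $\det(-A) = 1$. We say that it has \emph{the parity of $T^*M$} if $\det A = 1$.

\begin{Lemma}
\label{lem:RankTwo}
Let $F$ be the tangent bundle of a foliation with leaves of dimension at most $2$. If $A$ is the identity on $F^\perp$, then $L_A$ is a Dirac structure for every twist.
\end{Lemma}
\begin{proof}
The bundle $L_A$ contains $F^\circ$, which is locally spanned by closed 1-forms $\alpha$. These satisfy $[\alpha, \,\cdot\,] = 0$. So the 3-form $\langle [a,b],c\rangle$ descends to $L_A/F^\circ$, which has rank at most $2$.
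\end{proof}

\subsection{The guiding example}
\label{sec:Guiding}

In dimension three every nonzero even form $f + B$ is a pure spinor. An almost Dirac structure of even type is therefore a line subbundle of $\wedge^0 T^*M \oplus \wedge^2 T^*M$. It is integrable if and only if its local generators satisfy
\begin{equation}
\label{eq:ThreeDim}
 f\, dB - df \wedge B = f^2 H \,.
\end{equation}
On $S^3$ there is a global generator. We write $B = i_X \Vol$ and trivialize $TS^3$. The homotopy classes are then classified by the degree of $(f,X): S^3 \to \bbR^4 \setminus \{0\}$, which can be any integer.

\begin{Theorem}
\label{thm:Analytic}
A real-analytic Dirac structure of even type on $S^3$ has degree zero, for any twist.
\end{Theorem}
\begin{proof}
Choose an analytic generator. If $f$ has no zeros or vanishes identically, the degree is zero. Otherwise, \L{}ojasiewicz's inequality \cite{Loj} gives $c > 0$ and $\delta < 1$ such that $|\nabla f| \geq c |f|^\delta$ near $f^{-1}(0)$. Let $\varepsilon > 0$ be small. Then $|X|$ is bounded away from zero on $\{|f| \leq \varepsilon\}$, and $\Sigma = f^{-1}(\varepsilon)$ is a closed oriented surface, possibly empty. The map $(f,X)$ is homotopic to $(f - \varepsilon, X)$, so its degree is, up to sign, that of $X/|X|: \Sigma \to S^2$.

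Eq.~\eqref{eq:ThreeDim} implies $|\langle X, \nabla f\rangle| \leq C|f|$. Since $\varepsilon \ll \varepsilon^\delta$, the field $X$ is nowhere parallel to $\nabla f$ on $\Sigma$. It is therefore homotopic there both to $\nabla f$ and to $-\nabla f$. These have opposite degrees, so the degree is zero.
\end{proof}

The proof also applies to the log-Dirac structures of \cite{Blohmann}, for which $\delta = 0$.

\subsection{The stable class}

Let $E \to M$ be a vector bundle with a metric of split signature. Choose an orthogonal decomposition $E = E_+ \oplus E_-$ into definite subbundles. Maximally isotropic subbundles $L_0$, $L_1$ are the graphs of anti-isometries $A_0, A_1: E_+ \to E_-$, and we set
\begin{equation*}
 \kappa(L_1, L_0) := [A_0^{-1} A_1] \in KO^{-1}(M) \,.
\end{equation*}
This class is homotopy invariant, is additive under direct sums, and satisfies $\kappa(L_2,L_0) = \kappa(L_2,L_1) + \kappa(L_1,L_0)$. The map $A \mapsto \kappa(L_A, T^*M) = [A]$ is a homomorphism $\kappa: \calG(M) \to KO^{-1}(M)$.

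\begin{Lemma}
\label{lem:Pullback}
Let $\Phi: V \to W$ be a map of vector bundles over $M$, and let $L \subset W \oplus W^*$ be maximally isotropic with $\Phi(V) + \rho(L) = W$. Then the pull-back $\Phi^! L = \{ X + \Phi^*\alpha ~|~ \Phi X + \alpha \in L\}$ satisfies $\kappa(\Phi^! L, V) = \kappa(L,W)$.
\end{Lemma}
\begin{proof}
If $\Phi$ is surjective, then $V = \ker\Phi \oplus W$ and $\Phi^! L = \ker\Phi \oplus L$, so the claim is clear.

If $\Phi$ is injective, write $W = V \oplus C$. By assumption $L$ projects onto $C$, or equivalently $L \cap C^* = 0$. The kernel of $L \to C$ thus projects isomorphically onto $\Phi^! L$. Let $d_t$ be the isometry that acts by $t$ on $C^*$, by $t^{-1}$ on $C$, and by $1$ on $V \oplus V^*$. As $t \to 0$, the bundle $d_t L$ converges to $\Phi^! L \oplus C$. Hence $\kappa(L,W) = \kappa(\Phi^! L \oplus C, V \oplus C) = \kappa(\Phi^! L, V)$.

In general, $\Phi$ is the composite of its graph $V \to V \oplus W$ and a projection.
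\end{proof}

To describe what the stable class forgets, let $c: D^{m-1} \to SO(\bbR^{m-1} \oplus \bbR e)$ be the map for which $c(x)$ is the rotation by $\vartheta(|x|)$ in the plane spanned by $x$ and $e$. It is the clutching function of $TS^m$ \cite[\S 23]{Steenrod}.

\begin{Lemma}
\label{lem:Kernel}\mbox{}
\begin{itemize}
\item[(i)] The kernel of $\pi_0\Gamma(O(TM \oplus \bbR)) \to KO^{-1}(M)$ is generated by the section that is $c$ on a ball $D^n \subset M$ and $1$ elsewhere.
\item[(ii)] Let $n \geq 3$. For every embedding $D^{n-1} \times S^1 \subset M$ consider the section of $O(TM)$ that is $c(x)$ at $(x,\theta)$, with $e = \partial_\theta$, and $1$ elsewhere. These sections generate a subgroup of $\ker\kappa \subset \calG(M)$ whose index is a power of $2$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $V$ be $TM \oplus \bbR$ or $TM$, and let $m$ be its rank. For large $k$ we have $\pi_0\Gamma(O(V \oplus \bbR^k)) = KO^{-1}(M)$. So the kernel is the image of $\pi := \pi_1\Gamma\bigl(O(V\oplus\bbR^k)/O(V)\bigr)$. The fiber $\mathrm{St} = O(m+k)/O(m)$ is $(m-1)$-connected. The group $\pi_m(\mathrm{St})$ is generated by the unit sphere of $V \oplus \bbR$, whose image under the boundary map is $c$. It is $\bbZ$ for even $m$ and $\bbZ/2$ for odd $m$. For $m \geq 3$, the group $\pi_{m+1}(\mathrm{St})$ is a finite 2-group (see \cite{James}).

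In case (i), obstruction theory gives $\pi = H^n(M; \pi_{n+1}(\mathrm{St}))$ with local coefficients. This group is generated by a class supported in a ball. In case (ii) it gives an exact sequence
\begin{equation*}
 H^n(M;\pi_{n+1}(\mathrm{St})) \longrightarrow \pi \longrightarrow H^{n-1}(M;\pi_n(\mathrm{St})) \,.
\end{equation*}
The first group is a finite 2-group. The coefficients of the last are twisted by the orientation of $M$, so it is $H_1(M;\bbZ)$ or $H_1(M;\bbZ/2)$. The sections in (ii) come from elements of $\pi$ that map to the classes of the core circles. Circles with trivial normal bundle generate a subgroup of index at most $2$ in $H_1$.
\end{proof}

\section{The existence theorem}

\subsection{Motivation and statement of the theorem}

A twisted Dirac structure can be pulled back, together with its twist, along any map that is transverse to its leaves \cite{Bursztyn,ABM}. For a regular foliation this is a submersion condition, which is hard to meet on a closed manifold. If there were only finitely many leaves, a generic map would meet it. We will find Dirac structures that carry every stable class and come close to this situation: they have finitely many strata, and within each stratum the leaves have codimension at most one. The circle supplies the missing direction.

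\begin{Theorem}[Existence theorem]
\label{thm:Existence}
Let $H$ be a closed 3-form on the closed manifold $M$. Every $S^1$-invariant almost Dirac structure $L$ on $M \times S^1$ is homotopic, through invariant ones, to an $H$-twisted Dirac structure $L'$. Moreover:
\begin{itemize}
\item[(i)] If $L$ has even type, we can take $L' = \overline{\Graph(\omega)}$ for a 2-form $\omega$ on an open dense subset.
\item[(ii)] If $M$ and $H$ are real-analytic, we can take $L'$ to be real-analytic as well.
\end{itemize}
\end{Theorem}

\subsection{Two lemmas}

\begin{Lemma}
\label{lem:Generic}
Let $V$ be a real vector space with a non-degenerate symmetric bilinear form, $e \in V$ a non-isotropic vector, and $W \subset O(V)$ a finite set. There is a $\sigma \in O(V)$ such that $1 - \sigma$ is invertible and $\im(1 - w^{-1}\sigma) + \bbR e = V$ for all $w \in W$.
\end{Lemma}
\begin{proof}
The condition $\im(1-\tau) + \bbR e = V$ is Zariski open in $\tau$. It holds for the two maps that are $-1$ on $e^\perp$ and $\pm 1$ on $e$. These lie in the two irreducible components of the complex orthogonal group. Every nonempty open subset of $O(V)$ is Zariski dense in at least one of these components. So the condition holds on an open dense subset $U \subset O(V)$. Take $\sigma \in \bigcap_w wU$ close to $-1$.
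\end{proof}

Let $G$ be a connected split real semisimple Lie group with finite center, and let $\frg = \frn_- \oplus \fra \oplus \frn_+$ be a triangular decomposition. By the Bruhat decomposition, $G$ is the union of finitely many submanifolds
\begin{equation*}
 C_w = N_-\, w \exp(\fra)\, N_+ \,,
\end{equation*}
where the elements $w$ normalize $\fra$. The open cells are those for which $w$ centralizes $\fra$. Let $q$ be any non-degenerate invariant symmetric bilinear form on $\frg$, and let $\eta$ be its Cartan 3-form.

\begin{Lemma}
\label{lem:Gauss}
There is an analytic $S^1$-invariant $\eta$-twisted Dirac structure $L_G$ on $\hat G := G \times S^1$ with the following properties:
\begin{itemize}
\item[(i)] $\rho(L_G) + \bbR\partial_\theta = T(C_w \times S^1)$ along $C_w \times S^1$.
\item[(ii)] $\rho(L_G) = T\hat G$ over the open cells.
\item[(iii)] Let $K \subset G$ be a compact subgroup and $\frg = \frg_+ \oplus \frg_-$ a $K$-invariant orthogonal decomposition into a positive and a negative definite subspace. Up to sign and up to the class of a constant map, the restriction of $\kappa(L_G, T\hat G)$ to $K$ is $[\Ad|_{\frg_+}] - [\Ad|_{\frg_-}]$.
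\end{itemize}
\end{Lemma}
\begin{proof}
Extend $q$ to $\hat\frg = \frg \oplus \bbR\partial_\theta$ so that $\partial_\theta$ is a unit vector orthogonal to $\frg$, and set $\hat\fra = \fra \oplus \bbR\partial_\theta$. We use the following fact from \cite[Sec.~3]{ABM}. The $\eta$-twisted Courant algebroid $T\hat G \oplus T^*\hat G$ is isomorphic to the trivial bundle with fiber $(\hat\frg \oplus \hat\frg,\, q \oplus -q)$. The anchor at $g$ is $(\xi,\xi') \mapsto \xi - \Ad_{g^{-1}}\xi'$ in the left trivialization, and every Lagrangian subalgebra defines a Dirac structure.

Apply Lemma~\ref{lem:Generic} to $\hat\fra$, $e = \partial_\theta$, and the Weyl group. Let $L_G$ be defined by the Lagrangian subalgebra
\begin{equation*}
 \frs = (\frn_+ \oplus \frn_-) + \{ (h, \sigma h) ~|~ h \in \hat\fra \} \,.
\end{equation*}
The group $\exp(\hat\fra) N_+ \times \exp(\hat\fra) N_-$ normalizes $\frs$ and acts transitively on each $C_w \times S^1$. It is therefore enough to check (i) and (ii) at $w$, where
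\begin{equation*}
\begin{aligned}
 \rho(\frs) &= \frn_+ + \Ad_{w^{-1}}\frn_- + (1 - w^{-1}\sigma)\hat\fra \,,\\
 T_w(C_w \times S^1) &= \frn_+ + \Ad_{w^{-1}}\frn_- + \hat\fra \,.
\end{aligned}
\end{equation*}
Both follow from the choice of $\sigma$.

(iii) The class $\kappa(T^*\hat G, T\hat G)$ is constant because $\hat G$ is parallelizable. In the trivialization above, $L_G$ is constant, while $T^*_g\hat G$ is the kernel of the anchor, which is the graph of $\Ad_g$. The summand $\bbR\partial_\theta$ contributes a constant. The positive part of $\frg \oplus \frg$ is $\frg_+ \oplus \frg_-$ and the negative part is $\frg_- \oplus \frg_+$. For $g \in K$, the graph of $\Ad_g$, viewed as a map from the first to the second, is $\Ad_g$ on $\frg_+$ and $\Ad_g^{-1}$ on $\frg_-$.
\end{proof}

\begin{Remark}
For $\sigma = -1$ this is a real form of the Gauss-Dirac structure of \cite{ABM}. The subalgebras with arbitrary $\sigma$ occur in Karolinsky's classification \cite{Karolinsky}; see also \cite{EL}. What matters here is that $\sigma$ is generic and may mix the simple factors.
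\end{Remark}

\subsection{Proof of Theorem~\ref{thm:Existence}}

Invariant structures on $M \times S^1$ correspond to sections of $O(TM \oplus \bbR)$ over $M$, so their stable classes lie in $KO^{-1}(M)$. Write $T = T(M \times S^1)$. Assume first that $L$ has even type. Then $\kappa(L,T)$ is represented by a map $u_0: M \to SO(\ell)$ for large $\ell$.

\medskip
\emph{Step 1: The group.} Let $\eta_0$ be the Cartan 3-form of the trace form on $\mathfrak{so}(\ell)$. The Chern character identifies $K^{-1}(M) \otimes \bbR$ with the odd cohomology. Hence, for large $\ell$, the pull-backs of $\eta_0$ by maps $M \to SO(\ell)$ span $H^3(M;\bbR)$. Choose such maps $u_1, \ldots, u_r$ and numbers $\lambda_i, \mu_i > 0$ with
\begin{equation*}
 [H] = \sum_{i=1}^r (\lambda_i - \mu_i) [u_i^*\eta_0] \,.
\end{equation*}
Let $(G,q)$ be the product of the following groups, where $SO^+$ denotes the identity component:
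\begin{equation*}
\begin{aligned}
 G_0 &= SO^+(\ell,\ell+1) \times SO^+(\ell,\ell) \,, & q_0 &= \tr \oplus (-\tr) \,,\\
 G_i &= SO^+(\ell,\ell) \times SO^+(\ell,\ell) \,, & q_i &= \lambda_i \tr \oplus (-\mu_i \tr) \,,\quad 1 \leq i \leq r\,.
\end{aligned}
\end{equation*}
Embed $SO(\ell)$ in each $G_i$ diagonally, as the upper left block of both factors. Then $u = (u_0,\ldots,u_r)$ is a map from $M$ to $K = SO(\ell)^{r+1} \subset G$.

On $\mathfrak{so}(\ell)$ the form $q_0$ vanishes and $q_i$ equals $(\lambda_i - \mu_i)\tr$. It follows that $[u^*\eta] = [H]$.

Next we compare $\frg_+$ and $\frg_-$ as representations of $K$. Two copies of $\mathfrak{so}(\ell,\ell)$ with forms of opposite sign contribute equally to both. What is left is the orthogonal complement of $\mathfrak{so}(\ell,\ell)$ in $\mathfrak{so}(\ell,\ell+1)$. It is the sum of the standard representation of $SO(\ell)$, on which $\tr$ is positive, and a trivial representation. By Lemma~\ref{lem:Gauss}~(iii), $u^*\kappa(L_G,T\hat G)$ is $\pm[u_0]$ plus a constant. After replacing $u_0$ by its inverse if necessary, it is $\kappa(L,T)$ plus a constant.

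\medskip
\emph{Step 2: The pull-back.} By Sard's theorem there is a $g \in G$ such that the translate $gu$ is transverse to all cells $C_w$. By Lemma~\ref{lem:Gauss}~(i), the map
\begin{equation*}
 \Phi = gu \times \id : M \times S^1 \longrightarrow G \times S^1
\end{equation*}
is transverse to the leaves of $L_G$. So $\Phi^! L_G$ is an invariant Dirac structure with twist $u^*\eta$. A gauge transformation by a 2-form on $M$ turns it into an $H$-twisted Dirac structure $L_1$.

The preimage of the open cells is open and dense. By Lemma~\ref{lem:Gauss}~(ii) the anchor of $L_1$ is surjective there, so $L_1 = \overline{\Graph(\omega_1)}$ for an invariant 2-form $\omega_1$. By Lemma~\ref{lem:Pullback} and Step~1, $\kappa(L_1,T) - \kappa(L,T)$ is the class of a constant map. Its determinant is $1$ because both structures have even type. We conclude that $\kappa(L_1,L) = 0$.

\medskip
\emph{Step 3: The unstable correction.} By Lemma~\ref{lem:Kernel}~(i), the classes of $L$ and $L_1$ differ by a power of $c$. Choose a ball $D^n \subset M$ over which $\omega_1$ is smooth. Let $h$ be a function on $M$ that is radial on $D^n$, equals $-1$ near the center, increases through a simple zero, and equals $1$ near $\partial D^n$ and outside. Set
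\begin{equation*}
 \omega := \omega_1 \pm d\log|h| \wedge d\theta \,.
\end{equation*}
Then $d\omega = -H$. The new singularity is removable, since the spinor $h e^{-\omega} = (h \mp dh \wedge d\theta) \wedge e^{-\omega_1}$ is smooth and nowhere zero over $D^n$. It is a log-Dirac singularity in the sense of \cite{Blohmann}.

To find the change in the homotopy class we may deform $\omega_1$ to zero over $D^n$. Along every radius, the coefficient $h'/h$ of $dr \wedge d\theta$ runs once around $\bbR P^1$. So the orthogonal map makes one full turn in the plane spanned by $\partial_r$ and $\partial_\theta$. This means that the class is multiplied by $c$ or by $c^{-1}$, according to the sign. Using several disjoint balls we reach the class of $L$. This proves the theorem in even type, including (i).

\medskip
\emph{Step 4: Odd type and analyticity.} For functions $a$, $b$, $a'$, $b'$ on $M$, the bracket of the invariant sections $X + \alpha + a\partial_\theta + b\,d\theta$ and $Y + \beta + a'\partial_\theta + b'd\theta$ is
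\begin{equation*}
 [X+\alpha,Y+\beta] + b'da + a'db + (Xa' - Ya)\,\partial_\theta + (Xb' - Yb)\,d\theta \,.
\end{equation*}
The exchange of $\partial_\theta$ and $d\theta$ (T-duality) thus preserves the bracket and the pairing of invariant sections. It reverses the type, which reduces odd type to even type.

If $M$ and $H$ are analytic, approximate the $u_i$ by analytic maps. The 2-form in Step~2 can be chosen analytic by Hodge theory for an analytic metric. In Step~3, replace $h$ by a $C^1$-close analytic function. Away from $h^{-1}(0)$ the modification is then an analytic gauge transformation. The resulting Dirac structure is analytic and $C^0$-close to the previous one, hence homotopic to it. \qed

\subsection{A corollary of the existence theorem}

\begin{Corollary}
Let $M'$ be a closed connected manifold with Euler characteristic zero. For every almost Dirac structure $L$ on $M$, the product $L \times T^*M'$ is homotopic to an $H$-twisted Dirac structure on $M \times M'$.
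\end{Corollary}
\begin{proof}
Let $Z$ be a nowhere vanishing vector field on $M'$, and let $L_t$ be an invariant homotopy from $L \times T^*S^1$ to a Dirac structure. Set
\begin{equation*}
 L'_t = \{ X + aZ + \alpha + \beta ~|~ \beta \in T^*M',\ X + a\partial_\theta + \alpha + \beta(Z)\,d\theta \in L_t \} \,.
\end{equation*}
Then $L'_0 = L \times T^*M'$. In a flow box of $Z$, the bundle $L'_1$ is the product of $L_1$ and a cotangent bundle, so it is integrable.
\end{proof}

\section{Dirac structures with small leaves}

\subsection{Statement of the theorem}

We now dispense with the circle.

\begin{Theorem}
\label{thm:Index}
For every closed manifold $M$ there is a subgroup $\calR \subset \calG(M)$, whose index is a finite power of $2$, such that every class in $\calR$ contains an $H$-twisted Dirac structure for every closed 3-form $H$.
\end{Theorem}

By Lemma~\ref{lem:RankTwo} we may assume $n \geq 3$. The building block is the map $U: \bbR^3 \to SO(3)$ for which $U(x)$ is the rotation about the axis $x$ by $\vartheta(|x|/\varepsilon)$. It is $SO(3)$-equivariant and equals $1$ for $|x| \geq \varepsilon$. By Lemma~\ref{lem:RankTwo}, applied to the concentric spheres, $L_U$ is a Dirac structure. It is a compactly supported version of the Cartan-Dirac structure of $SU(2)$. We will place it in the normal discs of an immersed submanifold. Where several sheets cross we obtain a product, as in the product theorem of \cite{CM}.

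\subsection{The Dirac structure of an immersion}

Let $j: Y \to M$ be a self-transverse immersion of a closed manifold, with oriented normal bundle of rank $3$.

\begin{Definition}
A \emph{normal system} for $j$ assigns to each local sheet, compatibly with restriction, germs along the sheet of a vector field $E$ and a function $q$. We require that every point with exactly $r$ preimages have coordinates $(x_1,\ldots,x_r,y) \in (\bbR^3)^r \times \bbR^{n-3r}$ in which the $i$-th sheet is $\{x_i = 0\}$, with $E_i = x_i \cdot \partial_{x_i}$ and $q_i = |x_i|^2$.
\end{Definition}

\begin{Lemma}
Normal systems exist, and any two of them are joined by a path.
\end{Lemma}
\begin{proof}
A vector field is Euler-like along a submanifold if it vanishes there and its linearization on the normal bundle is the Euler vector field. Such a field determines a unique germ of tubular neighborhood in which it is linear \cite[Sec.~2]{BLM}.

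We use descending induction on $r$. Suppose the system is given near the closed set of points with more than $r$ preimages, and let $M_r$ be the submanifold of points with exactly $r$ preimages. Where it is defined, $E_1 + \ldots + E_r$ is Euler-like along $M_r$ and tangent to the $r$ sheets. These conditions are convex and can be met locally. After shrinking its domain we can therefore extend the field along all of $M_r$.

The normal bundle of $M_r$ is locally the sum of the normal bundles $\nu_i$ of the sheets. In the tubular neighborhood defined by our field, the $i$-th sheet becomes the sum of the $\nu_k$ with $k \neq i$. Extend the given metrics on the $\nu_i$ over $M_r$, and let $E_i$ and $q_i$ be the Euler field and the squared norm of $\nu_i$. By uniqueness of the tubular neighborhood, this agrees with the given system on the overlap. The same induction with a parameter in $[0,1]$ gives the second statement.
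\end{proof}

A normal system defines Euclidean normal discs. For small $\varepsilon$, the discs of radius $2\varepsilon$ through any one point are coordinate slices in a common chart. By a partition of unity we find a Riemannian metric that induces the Euclidean metric on these discs and makes them mutually orthogonal. Let $A_j$ act by $U$ on the tangent space of each disc and by $1$ on the orthogonal complement. By the lemma, the class $[j] := [A_j] \in \calG(M)$ does not depend on the choices.

Let $\calR$ be the subgroup generated by all classes $[j]$ and all sections in Lemma~\ref{lem:Kernel}~(ii).

\begin{Proposition}
\label{prop:Realize}
Every class in $\calR$ contains an $H$-twisted Dirac structure.
\end{Proposition}
\begin{proof}
The inverse of a generator is again a generator: reverse the normal orientation or the circle. Given a product of generators, use ambient isotopies to make the union $j$ of the immersions self-transverse, and to make the circles disjoint from each other and from $j(Y)$. Choose a normal system for $j$ and thin neighborhoods of the circles. The factors now commute. Their product $A$ is $A_j$ near $j(Y)$, is $c$ near the circles, and is $1$ elsewhere.

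Near a circle, Lemma~\ref{lem:RankTwo} applies to the foliation by the products of rays with $S^1$. So $L_A$ is integrable there for every twist. Near $j(Y)$, it is locally $L_U \times \ldots \times L_U \times T^*\bbR^{n-3r}$, which is an untwisted Dirac structure.

Let $\chi$ be a smooth function with values in $[0,1]$ that is $0$ on $[0,\varepsilon]$ and $1$ near $[2\varepsilon,\infty)$. The formula $x_i \mapsto \chi(|x_i|)x_i$ defines a map $p: M \to M$ that is homotopic to the identity. Near $j(Y)$ we have $\rho(L_A) \subset \ker dp$. Hence $L_A$ is also integrable for the twist $p^*H$, which is cohomologous to $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Index}}

By Lemma~\ref{lem:Kernel}~(ii), the index of $\calR \cap \ker\kappa$ in $\ker\kappa$ is a power of $2$. In view of Prop.~\ref{prop:Realize}, it remains to show the same for the index of $\kappa(\calR)$ in $KO^{-1}(M)$.

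Fix $m > n$. Let $\zeta \to \mathbb{H}P^{m-1}$ be the oriented bundle of rank $3$ whose fiber at a quaternionic line $l$ is $\mathfrak{sp}(l)$, and let $\Theta$ be its Thom space. The fiberwise rotation $U$ defines a class $[U] \in \widetilde{KO}{}^{-1}(\Theta)$. It extends to an infinite loop map $\mu: Q\Theta \to SO$, where $Q = \Omega^\infty\Sigma^\infty$. We need two classical results.

\begin{itemize}
\item[(a)] The space $Q\Theta$ is weakly equivalent to the space of finite subsets of $\bbR^\infty$ with labels in $\Theta$ \cite{Segal}. Every element of $[M,Q\Theta]$ is represented by a self-transverse immersion $j$ whose normal bundle is pulled back from $\zeta$. The representing map sends a point of $M$ to the set of its preimages in the normal disc bundle, labeled by their images in $\Theta$ \cite{KS}.
\item[(b)] The space $\Theta$ is the quasi-projective space of those elements of $Sp(m)$ that are the identity on the complement of a line. The inclusion $\iota: \Theta \to Sp(m)$ has a stable retraction, that is, the natural map $\Theta \to Q\Theta$ extends to a map $\psi: Sp(m) \to Q\Theta$ \cite{James,Miller}.
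\end{itemize}

The infinite loop structure of $SO$ comes from the direct sum, so $\mu$ takes the direct sum of the rotations $U$ over a labeled set. By (a), the homomorphism $\mu_*: [M,Q\Theta] \to [M,SO]$ sends the class of $j$ to $\kappa[j]$. Its image therefore lies in $\kappa(\calR)$. The group $[M,SO]$ is finitely generated and has index $2$ in $KO^{-1}(M)$. So it suffices to show that $\mu_*$ is onto after inverting $2$. This follows if $\mu\psi: Sp(m) \to SO$ induces isomorphisms on $\pi_k \otimes \bbZ[\frac12]$ for $k \leq n+1$.

We first compare the complexifications of $\iota$ and $U$. A unit vector $x \in \mathfrak{sp}(l)$ splits $l$ into complex eigenlines $\lambda \oplus \bar\lambda$, and then $x^\perp \otimes \bbC = \lambda^2 \oplus \bar\lambda^2$. Along the ray through $x$, the map $\iota$ is $\exp(tx)$ with $t$ running from $\pi$ to $0$. Hence the pointwise square $\iota^2$ and the map $U$ both make one full turn along each ray. Their classes are pulled back from the suspension $\Sigma (S(\zeta)_+)$ of the sphere bundle. Up to sign, they are the products of the generator of $K^{-1}(S^1)$ with $\lambda - \bar\lambda$ and with $\lambda^2 - \bar\lambda^2$, respectively. In degree $4i-1$ this gives
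\begin{equation}
\label{eq:Chern}
 \ch(U_\bbC) = \pm 2^{2i-1} \ch(\iota^2_\bbC) = \pm 2^{2i} \ch(\iota_\bbC) \,.
\end{equation}

After inverting $2$, the homotopy groups of $Sp(m)$ and $SO$ in our range vanish except in degrees $4i-1$. In these degrees, by Bott periodicity, both map isomorphically to the group $\bbZ[\frac12]$ of the stable unitary group, on which the Chern character is injective. Let $\gamma \in \pi_{4i-1}(Sp(m))$. Its rational Hurewicz image is primitive, hence of the form $\iota_* z$ with $z \in H_{4i-1}(\Theta;\bbQ)$. Since $\mu\psi\iota$ represents $[U]$, Eq.~\eqref{eq:Chern} gives
\begin{equation*}
 \ch\bigl((\mu\psi\gamma)_\bbC\bigr) = \langle \ch(U_\bbC), z\rangle = \pm 2^{2i} \langle \ch(\iota_\bbC), z \rangle = \pm 2^{2i} \ch(\gamma_\bbC) \,.
\end{equation*}
So $\mu\psi$ induces isomorphisms after inverting $2$. \qed

\section{Dirac structures in low dimensions}

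\begin{Theorem}
\label{thm:Low}
Let $H$ be a closed 3-form and $L$ an almost Dirac structure on the closed manifold $M$. Assume that $n \leq 3$, or that $n \leq 5$ and $L$ has the parity of $T^*M$. Then $L$ is homotopic to a smooth $H$-twisted Dirac structure.
\end{Theorem}

\begin{Corollary}
On $S^3$, every homotopy class of even type and nonzero degree contains a smooth Dirac structure, but no real-analytic one.
\end{Corollary}

The corollary follows from Theorems~\ref{thm:Low} and \ref{thm:Analytic}. For $n \leq 2$ the theorem is Lemma~\ref{lem:RankTwo}.

\subsection{The parity of the cotangent bundle}

Let $3 \leq n \leq 5$ and $L = L_A$ with $\det A = 1$. Then $k = \dim\ker(1+A)$ is even, and the matrices with given $k$ have codimension $k(k-1)/2$. For generic $A$ we thus have $k = 2$ on a closed hypersurface $\Sigma$ and $k = 0$ elsewhere. On a thin open tubular neighborhood $V$ of $\Sigma$, the two eigenvalues near $-1$ define a plane field $F$.

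Deform the identity of the unit circle, through smooth maps that commute with conjugation and fix $\pm 1$, to a map that equals $1$ outside a small arc around $-1$. Apply these maps to the eigenvalues of $A$. Afterwards $A = 1$ outside a compact subset of $V$, and $A = 1$ on $F^\perp$.

Haefliger \cite{Haefliger} proved that on an open manifold with the homotopy type of a complex of dimension at most $q+1$, every plane field of codimension $q$ is homotopic to a foliation. This applies to $F$ with $q = n-2$. Lift the homotopy to sections of $O(TV)$ and conjugate $A$ by them. The result is integrable by Lemma~\ref{lem:RankTwo}.

\subsection{A wandering disc}

It remains to treat even type in dimension three. We trade the spinor $f + B$ for the vector field $X$ with $B = i_X\Vol$ and the trivector field $P = f\,\Vol^{-1}$. For $H = 0$, Eq.~\eqref{eq:ThreeDim} becomes
\begin{equation}
\label{eq:Invariant}
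 \Lie_X P = 0 \,.
\end{equation}
We need a solution for which $P$ has compact support and $X$ has a single zero. The flux tubes that emerge from the zero must then come to an end. Since their transverse Poisson structure is carried along by the flow, it has to be contracted until it dies out with all its derivatives.

Let $F(I) = (1-I^2)^{5/2} \exp\bigl( -\tfrac{1}{2}(1-I^2)^{-1} \bigr)$ for $|I| < 1$ and $F(I) = 0$ otherwise. A direct computation shows that
\begin{equation}
\label{eq:Liouville}
 \Pi = F(I)\,\partial_I \wedge \partial_\theta \,,\quad v = -I(1-I^2)^2\,\partial_I
 \qquad\text{satisfy}\qquad \Lie_v \Pi = \Pi \,.
\end{equation}
We will use these formulas on a cylinder, and also on the plane with coordinate $z = (\xi,\eta)$, polar angle $\theta$, and $I = |z|^2$. On the plane, $\Pi$ is smooth and supported in the unit disc, and $v$ is a polynomial vector field.

\begin{Lemma}
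\label{lem:Wandering}
There are a closed disc $D$, a diffeomorphism $\phi$ of $D$ isotopic to the identity, and an embedding of the unit disc with image $D_0 \subset D$ such that:
\begin{itemize}
\item[(i)] The discs $\phi^m(D_0)$, $m \geq 0$, are pairwise disjoint and stay away from $\partial D$.
\item[(ii)] The closure of $\bigcup_{m \geq 1}\phi^m(D_0)$ misses $D_0$ and some arc from $D_0$ to $\partial D$.
\item[(iii)] If $\Pi_0$ is the image of $\Pi$ on $D_0$, then $\sum_{m \geq 0} \phi^m_* \Pi_0$ converges in $C^\infty$.
\end{itemize}
\end{Lemma}

The flow of $v$ cannot simply be applied to smaller and smaller discs, since $\phi$ would not be smooth. We imitate it by maps that depend on one coordinate at a time, each applied while the disc is long in that direction. The idea of producing prescribed renormalized dynamics from such maps is due to Turaev \cite{Turaev}.

\begin{proof}
\emph{Step 1: The orbit.} Identify $(-1,1)$ with $\bbR$ by a diffeomorphism that equals $\pm(1 \mp x)^{-2}$ near $x = \pm 1$. This identifies the open square $(-1,1)^2$ with a plane, whose coordinates we call $(s,t)$. The vector fields $\partial_s$, $\partial_t$ extend smoothly to the closed square, and so does $s^{-1/2}$ where $s$ is large.

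Let $\chi$ be a bump function that is $1$ on $[-10,10]$ and supported in $[-20,20]$. Let $\chi_\pm$ be $1 - \chi$ on the positive or negative half-line and $0$ on the other, and set $\varsigma = \chi_+ - \chi_-$. Let $\Lambda = 100$, $\alpha = 1/10$, $a = \tan(\alpha/2)$, and $b = -\sin\alpha$. Let $w(\tau,t)$ be a smooth function with $w(0,t) = 0$, to be chosen below. The six vector fields
\begin{gather*}
 -\Lambda\varsigma(t)\,\partial_s \,,\qquad \Lambda\varsigma(s)\,\partial_t \,,\qquad
 a s\chi(s)\varsigma(t)^2\,\partial_t \,,\qquad b t\chi(t)\chi_-(s)\,\partial_s \,,\\
 w(s^{-1/2},t)\chi(t)\chi_+(s)\,\partial_t \,,\qquad \Lambda\chi(t)\chi_+(s)\,\partial_s
\end{gather*}
are smooth on the closed square and vanish near its center. View the square as a subset of $S^2$ and extend the fields smoothly. Let $\phi_0$ be the composite of their time-one maps, applied in the order listed. Let $D$ be the complement in $S^2$ of a small open disc at the center of the square.

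Near each lattice point $\Lambda(i,j)$ we use the coordinate $z = (s,t) - \Lambda(i,j)$. The first two maps translate the disc $|z| \leq 10$ from one lattice point to another, by the rule $i' = i - \sgn j$, $j' = j + \sgn i'$. Under this permutation of the lattice, the point $(k,0)$ runs through the cycle
\begin{equation*}
\begin{gathered}
 (k,0),\ (k,1), \ldots, (1,k),\ (0,k), \ldots, (-k,0),\\
 (-k,-1), \ldots, (-1,-k),\ (0,-k), \ldots, (k,0) \,.
\end{gathered}
\end{equation*}
It meets each half-axis once, and different $k > 0$ give disjoint cycles.

The other four maps act only on the axes. At $(0,k)$, $(-k,0)$, and $(0,-k)$ we pick up the shears $\eta \mapsto \eta + a\xi$, $\xi \mapsto \xi + b\eta$, and $\eta \mapsto \eta + a\xi$. Their product is the rotation $R$ by $\alpha$. On the return to $(k,0)$ the fifth map is applied, and the sixth moves us to $(k+1,0)$. Set $\tau_k = (\Lambda k)^{-1/2}$. For large $k$ and $|z| \leq 4$, the passage from $(k,0)$ to $(k+1,0)$ is therefore
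\begin{equation*}
 \exp(W_{\tau_k}) \circ R \,,\qquad W_\tau = w\bigl(\tau(1+\tau^2\xi)^{-1/2}, \eta\bigr)\,\partial_\eta \,.
\end{equation*}

\emph{Step 2: A formal normal form.} Let $\tau' = \tau(1+\Lambda\tau^2)^{-1/2}$, so that $\tau_k' = \tau_{k+1}$. We claim that there are formal series
\begin{equation*}
 w = \sum_{j \geq 1} \tau^j w_j(\eta) \,,\qquad C_\tau = \id + \sum_{j\geq 1} \tau^j c_j(z) \,,\qquad \beta_\tau = \sum_{j \geq 1} \tau^j \beta_j(|z|^2)
\end{equation*}
with polynomial coefficients such that
\begin{equation}
\label{eq:NormalForm}
 \exp(W_\tau) \circ R \circ C_\tau = C_{\tau'} \circ \exp(\tau v + \beta_\tau \partial_\theta) \circ R \,.
\end{equation}
In order $\tau^j$ this equation reads
\begin{equation*}
 w_j(\eta)\,\partial_\eta - \beta_j(|z|^2)\,\partial_\theta + (R_* - 1)c_j = p_j \,,
\end{equation*}
where $p_j$ is a polynomial vector field determined by the lower orders.

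The rotation invariant polynomial vector fields are spanned by the fields $|z|^{2m}\partial_\theta$ and $|z|^{2m} z\cdot\partial_z$. The average of $\eta^{2m+1}\partial_\eta$ over all rotations is a positive multiple of the latter. So we can choose $w_j$ and $\beta_j$ to solve the averaged equation. Since $\alpha/\pi$ is irrational, $R_* - 1$ is invertible on the polynomial vector fields of average zero. This determines $c_j$ and proves the claim.

\emph{Step 3: The correction.} By Borel's lemma, we choose smooth $w$, $C_\tau$, $\beta_\tau$ with these Taylor series at $\tau = 0$. Then Eq.~\eqref{eq:NormalForm} holds up to an error that is flat in $\tau$. For $\tau = \tau_k$ it becomes exact on the unit disc if we compose its left side with a diffeomorphism $E_k$, supported in $|z| \leq 3$, such that every $C^l$-norm of $E_k - \id$ decays faster than any power of $k$.

Fix a large $k_0$, and let $E_k$ act near the lattice point $(k+1,0)$ for $k \geq k_0$. Along the $k$-th cycle, all derivatives of the change between $z$ and the coordinates of the square, and of its inverse, grow at most polynomially in $k$. Hence the $E_k$ combine to a smooth diffeomorphism $E$ of $D$. It is isotopic to the identity by linear interpolation in $z$.

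Let $\phi = E \circ \phi_0$, and embed the unit disc by $C_{\tau_{k_0}}$ at $(k_0,0)$. Its images lie near distinct lattice points, which gives (i) and (ii).

By Eq.~\eqref{eq:Liouville}, the map $\exp(\tau v + \beta_\tau\partial_\theta) \circ R$ preserves the unit disc and pushes $\Pi$ forward to $e^{-\tau}\Pi$. So the image of $\Pi_0$ at $(k,0)$ is
\begin{equation*}
 e^{-(\tau_{k_0} + \ldots + \tau_{k-1})}\, (C_{\tau_k})_*\Pi \,.
\end{equation*}
The scalar factor is $O(e^{-\delta\sqrt{k}})$ for some $\delta > 0$. The $k$-th cycle contributes $O(k)$ terms to the series in (iii). In the coordinates of the square, the $C^l$-norm of each is $O(k^{N} e^{-\delta\sqrt{k}})$ with $N$ depending only on $l$. This proves (iii).
\end{proof}

\subsection{A magnetic field with a single zero}

\begin{Proposition}
\label{prop:SingleZero}
On an oriented 3-ball there is a solution $(X,P)$ of Eq.~\eqref{eq:Invariant} such that $P \geq 0$ has compact support in the interior, and $X$ has exactly one zero. The zero is non-degenerate and $P > 0$ there.
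\end{Proposition}
\begin{proof}
We assemble the solution from pieces. Along a boundary surface transverse to $X$ we can write $P = X \wedge \Pi'$ for a unique bivector $\Pi'$ on the surface. An outgoing surface of one piece can be glued to an incoming surface of another, using flow lines as collars, whenever these bivectors agree. We are free to multiply $P$ by a constant on each piece, and to reverse $X$.

\emph{The saddle.} In cylindrical coordinates $(r,\theta,h)$ on $\{r \leq 2,\ |h| \leq 1\}$, let
\begin{equation*}
 X = r\partial_r - 2h\partial_h \,,\qquad I = r^2 h \,,\qquad P = F(I)\,\Vol^{-1} \,.
\end{equation*}
Then $i_X\Vol = -dI \wedge d\theta$, so Eq.~\eqref{eq:Invariant} holds. The support of $P$ meets the boundary in two incoming discs and one outgoing annulus. On each of them $\Pi'$ is a constant multiple of $\Pi$.

\emph{The end for the annulus.} We attach a collar with coordinate $s \in [-1,1]$ along $s = 1$, and set
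\begin{equation*}
 X = -s^2\partial_s + \partial_\theta + v \,,\qquad P = s^2 e^{-1/s}\,\partial_s \wedge \Pi \quad (s > 0) \,,
\end{equation*}
with $P = 0$ for $s \leq 0$. The field $X$ has no zeros, and $\Lie_X P = -P + P = 0$ by Eq.~\eqref{eq:Liouville}. The flow is trapped at $s = 0$, as in Wilson's plug \cite{Wilson}.

\emph{The ends for the discs.} The mapping torus of $\phi$ from Lemma~\ref{lem:Wandering} is a solid torus. Let $X = \partial_u$ be the suspension flow, and let $P = X \wedge \sum_{m \geq 0}\phi^m_*\Pi_0$ for $0 \leq u < 1$. Then $P$ is smooth and invariant, except for a jump along $D_0 \times \{0\}$. Let $\Delta \subset D$ be a thin neighborhood of the union of $D_0$ and the arc in Lemma~\ref{lem:Wandering}~(ii), and remove $\Delta \times (-\frac12,0)$. What remains is again a solid torus, and $P$ is smooth on it. The support of $P$ meets the boundary only in the incoming disc $D_0$, where $\Pi' = \Pi_0$. We attach two copies, with $X$ reversed, to the saddle.

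The result is an orientable handlebody of genus two. The support of $P$ lies in its interior, and $X$ has a single zero. The set $\{P \neq 0\}$ is connected, so $P$ has constant sign. Embed the handlebody in the interior of a ball, and extend $P$ by zero. The complement is connected and contains the boundary sphere, so it retracts onto the boundary of the handlebody with cells of dimension at most $2$ attached. As $S^2$ is simply connected, $X$ extends without further zeros.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:Low}}

Let $n = 3$ and let $L$ have even type, with local generators $(X_0,P_0)$. After a perturbation, $X_0$ has finitely many zeros, all non-degenerate. Choose disjoint balls around them on which $P_0 \neq 0$, and orient the balls by $P_0$. Multiplying $P_0$ by a cut-off function, we deform $L$ so that $P_0 \geq 0$ has compact support in the balls. Outside this support, $L$ is given by a line field and is integrable for every twist.

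On the boundary of each ball, $X_0$ has degree $\pm 1$. The same is true for the field $X$ of Prop.~\ref{prop:SingleZero}, and $-X$ has the opposite degree. We can therefore place $(X,P)$ or $(-X,P)$ in a smaller ball and join it to $(X_0,0)$ by a nowhere vanishing vector field on the shell between them. The old and the new structure agree on the boundary and take values in the contractible set $(\bbR^3 \times [0,\infty)) \setminus \{0\}$. So they are homotopic.

The new structure is an untwisted Dirac structure. Finally, on each ball we apply the gauge transformation by a primitive of $-H$. It has no effect where $P = 0$, so the result is a global $H$-twisted Dirac structure homotopic to $L$. \qed

\end{document}
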